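\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cov}{\mathrm{cov}}

\begin{document}

\title{\textbf{Asymptotic Normality of the Maximum Likelihood Estimator in Path-Dependent Markov-Switching GARCH Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Markov-switching GARCH model, the conditional variance depends on every past regime. Empirical researchers maximize or sample its exact likelihood by simulation, but path dependence puts the model outside the standard asymptotic theory of regime switching. This paper proves that the exact maximum likelihood estimator (MLE) of the Gaussian Markov-switching GARCH(1,1) model is strongly consistent, asymptotically normal, and efficient. The result holds at every interior parameter value at which the process is strictly stationary, the regimes are distinct, and the regime chain is irreducible and aperiodic. No moment of the data is assumed, individual regimes may be explosive, and the transition matrix may contain zeros. Identification and nonsingularity of the information matrix are proven rather than assumed. We also obtain consistent standard errors, a Bernstein--von Mises theorem, and an asymptotically equivalent likelihood that can be evaluated in polynomial time.
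\end{abstract}

Keywords: asymptotic distribution; identification; Markov-switching GARCH; maximum likelihood estimator; path dependence

JEL classification numbers: C13, C22, C58

\section{Introduction}

The volatility of asset returns clusters in the short run and shifts between calm and turbulent episodes in the long run. A direct way to capture both features is to let the coefficients of a GARCH equation follow a hidden Markov chain. This gives the Markov-switching GARCH (MS-GARCH) model
\begin{equation}\label{model}
Y_t=\mu_{S_t}+h_t^{1/2}\ve_t,\qquad
h_t=\omega_{S_t}+\alpha_{S_t}(Y_{t-1}-\mu_{S_{t-1}})^2+\beta_{S_t}h_{t-1},
\end{equation}
where $\{S_t\}$ is an unobserved Markov chain on $\{1,\ldots,M\}$ with transition matrix $Q$, and $\{\ve_t\}$ is i.i.d.\ $N(0,1)$ and independent of $\{S_t\}$.

Through the term $\beta_{S_t}h_{t-1}$, the density of $Y_t$ depends on the whole regime history. Cai (1994) and Hamilton and Susmel (1994) pointed out this \emph{path dependence} and avoided it by dropping the term. Gray (1996) and Haas, Mittnik and Paolella (2004) avoided it by changing the recursion. Simulation methods have since made model (\ref{model}) itself usable.

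\begin{example}[Francq, Roussignol and Zako\"ian (2001)]
Set $\mu_1=\cdots=\mu_M=0$. These authors characterize strict stationarity, and they prove consistency of the MLE for ARCH regimes, in which path dependence is absent. Francq and Zako\"ian (2008) estimate the GARCH version by the method of moments.
\end{example}

\begin{example}[Bauwens, Preminger and Rombouts (2010)]
Let all four coefficients switch. This specification is estimated by Gibbs sampling in that paper and by Monte Carlo maximum likelihood in Augustyniak (2014). Augustyniak, Boudreault and Morales (2018) approximate its likelihood by a collapsing filter.
\end{example}

The theory has not kept pace with these methods. The asymptotic normality results of Bickel, Ritov and Ryd\'en (1998), Douc, Moulines and Ryd\'en (2004), and Pouzo, Psaradakis and Sola (2022) concern densities that depend on the current regime. Kasahara and Shimotsu (2019) [KS hereafter] allow finitely many lagged regimes. Krabbe (2025) allows infinitely many lagged observations, which covers the model of Haas et al.\ (2004), but explicitly sets path-dependent models aside. For regime-switching GARCH, Xie (2009) gives a consistency result based on an ARCH($\infty$) representation and examines normality by simulation. Fuh and Pang (2024) state consistency and asymptotic normality for a general class of switching models under regularity conditions, and they list switching GARCH among their motivating examples. We know of no result that derives the limit distribution of the MLE of (\ref{model}) from conditions on its parameters alone. With one regime, in contrast, strict stationarity is known to suffice (Francq and Zako\"ian, 2004).

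This paper shows that strict stationarity also suffices with $M$ distinct regimes. The MLE is strongly consistent (Proposition \ref{p_cons}), and it is asymptotically normal and efficient (Proposition \ref{p_main}). The result covers parameter values such as the following.

\begin{example}[An explosive regime]\label{ex3}
Let $M=2$, $Q_{11}=0.99$, $Q_{22}=0.91$, $(\alpha_1,\beta_1)=(0.1,0.8)$, and $(\alpha_2,\beta_2)=(0.2,1.05)$. The process is strictly stationary by Jensen's inequality, because $0.9\log0.9+0.1\log1.25<0$. Its variance is infinite because $Q_{22}(\alpha_2+\beta_2)>1$. Since $\beta_2>1$, the variance recursion does not forget its starting value along every regime path.
\end{example}

Our starting point is the main idea of KS. Given the data, the hidden chain satisfies a minorization condition over $p$ steps with a \emph{random} coefficient. The coefficient need not be bounded away from zero; it is enough that it exceeds a constant at a positive fraction of dates.

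Two obstacles arise in (\ref{model}). First, the hidden state $(S_t,h_t)$ admits no such minorization in general. Given the data, two regime paths that differ once typically have different variances forever. We therefore minorize the law of the whole future \emph{regime path}, and we measure the distance between variances by a capped metric. The capped metric is taken from Hairer, Mattingly and Scheutzow (2011), and related couplings appear in Bressaud, Fern\'andez and Galves (1999). Second, in Example \ref{ex3} no useful bound holds uniformly over regime paths. We draw two paths independently given the data and take the worst case only over paths spliced from these two, both of which are typical. Exchanging parts of two independent copies is a device from the theory of Gibbs measures (van den Berg, 1993).

The passage from forgetting to the limit distribution uses the identities of Louis (1982), the testing approach to consistency of Douc, Moulines, Olsson and van Handel (2011), the likelihood ratio bounds of Ibragimov and Has'minskii (1981), and the theory of locally quadratic likelihoods in Le Cam and Yang (2000). Identification needs a separate argument, because the distribution of the data is a continuous location-scale mixture. We treat only Gaussian innovations, order $(1,1)$, and known $M$.

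Section 2 states the assumptions, and Section 3 gives the forgetting bound. Section 4 treats identification and consistency. Section 5 derives the asymptotic distribution, and Section 6 studies a finite-lag approximation. Proofs are in Appendix A and auxiliary results in Appendix B.

\section{Model and assumptions}

Write ${\bf U}_a^b:=(U_a,\ldots,U_b)$. Let $\varphi_h$ be the $N(0,h)$ density, $\|\cdot\|_r$ the $L^r$ norm, and $\|\nu_1-\nu_2\|_{TV}:=\sup_A|\nu_1(A)-\nu_2(A)|$. Empty products equal one. The constants $c>0$, $C<\infty$, and $\rho\in(0,1)$ may change from line to line. They may depend on the order of a moment, but not on $n$, on dates, or on $\theta$ in the stated range.

Let $\xi_i:=(\mu_i,\omega_i,\alpha_i,\beta_i)\in\RR\times(0,\infty)^3$ and $\theta:=(\xi_1,\ldots,\xi_M,Q)$, where $Q$ is a stochastic matrix. The true value is $\theta^*$. A \emph{relabeling} of $\theta^*$ is a parameter obtained from it by permuting the regimes.

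\begin{assumption}\label{a1}
The parameter space $\Theta$ is a compact set of such $\theta$. Its affine hull has dimension $d\ge1$, and $\theta^*$ is an interior point of $\Theta$ relative to this hull.
\end{assumption}

\begin{assumption}\label{a2}
(a) All entries of $(Q^*)^p$ are positive for some $p\ge1$. (b) $\sum_i\pi_i^*\,\EE\log(\alpha_i^*\ve_1^2+\beta_i^*)<0$, where $\pi^*$ is the invariant distribution of $Q^*$.
\end{assumption}

\begin{assumption}\label{a3}
(a) The vectors $\xi_1^*,\ldots,\xi_M^*$ are distinct. (b) $\Theta$ contains no relabeling of $\theta^*$ other than $\theta^*$.
\end{assumption}

Assumption \ref{a1} permits any affine restrictions, such as zero means, coefficients common to all regimes, or zero transition probabilities. It implies that a zero of $Q^*$ is a zero throughout $\Theta$. Derivatives $\nabla$ are taken in orthonormal coordinates of the affine hull. We write $G\subset\Theta$ for a small closed ball in the hull centered at $\theta^*$, which may be shrunk finitely many times.

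Assumption \ref{a2}(b) is the condition for strict stationarity (Francq et al., 2001). Assumption \ref{a2} concerns only $\theta^*$, so $\Theta$ may contain nonstationary models and reducible transition matrices. Some condition like Assumption \ref{a3}(a) is unavoidable, since $Q$ is not identified when all regimes coincide. Assumption \ref{a3}(b) is the usual labeling convention.

The researcher chooses a starting value $h_1=h^\circ>0$ and any distribution $\pi^\circ$ for $S_1$. The exact likelihood is
\begin{equation}\label{lik}
p_\theta(\bY_1^n):=\sum_{s_1,\ldots,s_n}\pi^\circ_{s_1}\prod_{t=2}^nQ_{s_{t-1}s_t}\prod_{t=1}^n\varphi_{h_t}(Y_t-\mu_{s_t}),\qquad l_n(\theta):=\log p_\theta(\bY_1^n),
\end{equation}
where $h_t$ is computed from (\ref{model}) along $s_1,\ldots,s_t$. The MLE $\hat\theta_n$ maximizes $l_n$ over $\Theta$.

Fix a compact box in $\RR\times(0,\infty)^3$ whose interior contains every $\xi_i$ occurring in $\Theta$. Let $\Theta_+$ be the convex set of all $\theta$ with each $\xi_i$ in this box. Let $[\beta_-,\beta_+]$ be the range of $\beta$ in the box, and let $h_->0$ be a lower bound for $h^\circ$ and for $\omega$ in the box.

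The hidden state $X_t:=(S_t,h_t)$ is a Markov chain on $\mathcal X:=\{1,\ldots,M\}\times[h_-,\infty)$, because
\[
h_t=\omega_{S_t}+A_th_{t-1},\qquad A_t:=\alpha_{S_t}\ve_{t-1}^2+\beta_{S_t}.
\]
Let $\PP_{\theta,\lambda}$ be the law of the process when $X_1\sim\lambda$. Let $\lambda^\circ$ be the initial law used in (\ref{lik}), and put $\PP_\theta:=\PP_{\theta,\lambda^\circ}$. By Lemma \ref{l_stab} in Appendix B, there is $\kappa_0\in(0,1]$ such that, for $\theta\in G$, the chain has a unique invariant law $\Pi_\theta$, and $\int h^{\kappa_0}d\Pi_\theta\le C$.

The data follow $\PP^*:=\PP_{\theta^*,\lambda^*}$, where $\lambda^*$ is an arbitrary unknown law on $\mathcal X$, for example $\Pi_{\theta^*}$. Limits are taken under $\PP^*$ unless another law is named.

\section{Forgetting of the conditional regime path}

The following lemma is our counterpart of Lemma 1 of KS.

\begin{lemma}\label{l_forget}
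Suppose Assumptions \ref{a1} and \ref{a2} hold, and let $C_0<\infty$. For all $\theta\in G$, all $\lambda$ with $\int h^{\kappa_0}d\lambda\le C_0$, and all $1\le a<b\le n$,
\[
\EE_{\theta,\lambda}\left\|\PP_{\theta,\lambda}(\bS_b^n\in\cdot\,|\,\bY_1^n,\bX_1^a)-\PP_{\theta,\lambda}(\bS_b^n\in\cdot\,|\,\bY_1^n)\right\|_{TV}\le C\rho^{b-a}.
\]
\end{lemma}

The lemma concerns the future regimes and not the future states, because $h_b$ can reveal the entire past. This degeneracy separates (\ref{model}) from the nondegenerate chains of Tong and van Handel (2012). The bound is an average under the same parameter that defines the conditional law. We accordingly bound each derivative of $l_n$ at $\theta$ under $\PP_\theta$ and change measure afterwards. This is why no moment of $Y_t$ has to be assumed.

The next lemma removes the unknown initial law from the problem.

\begin{lemma}\label{l_equiv}
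Suppose Assumptions \ref{a1} and \ref{a2} hold. As $\lambda$ ranges over the laws on $\mathcal X$, the laws of $\bY_1^\infty$ under $\PP_{\theta^*,\lambda}$ are mutually absolutely continuous.
\end{lemma}

For functions of the data, almost sure convergence, convergence in probability, and tightness therefore mean the same under $\PP^*$, under $\PP_{\theta^*}$, and under the stationary law.

\section{Identification and consistency of the MLE}

For $j=1,2$, fix a countable dense subset $\mathcal G_j$ of the smooth compactly supported functions on $\RR^j$. Let $\Psi$ consist of the real and imaginary parts of
\begin{equation}\label{tests}
g(y_1)e^{\ii\tau y_2}\quad(g\in\mathcal G_1)\qquad\text{and}\qquad g(y_1,y_2)e^{\ii\tau y_3}\quad(g\in\mathcal G_2),
\end{equation}
with $\tau>0$ rational. This countable class determines finite measures on $\RR^3$. For $\theta\in G$, let $\bar\psi(\theta)$ be the stationary mean of $\psi(\bY_1^3)$. Three consecutive observations identify the model, both globally and to first order.

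\begin{lemma}\label{l_ident}
Suppose Assumptions \ref{a1}--\ref{a3} hold. (a) If $\theta\in\Theta_+$ has a stationary solution under which $\bY_1^3$ has the same law as under $\PP_{\theta^*,\Pi_{\theta^*}}$, then $\theta$ is a relabeling of $\theta^*$. (b) There is a finite vector $\psi$ of elements of $\Psi$ such that $|\bar\psi(\theta)-\bar\psi(\theta^*)|\ge c|\theta-\theta^*|$ for all $\theta\in G$.
\end{lemma}

No rank condition on $Q^*$ is needed, and two regimes may differ in a single coefficient. Part (a) gives consistency.

\begin{proposition}\label{p_cons}
Suppose Assumptions \ref{a1}--\ref{a3} hold. For every open neighborhood $U$ of $\theta^*$,
\[
\limsup_{n\to\infty}\ \sup_{\theta\in\Theta\setminus U}n^{-1}\{l_n(\theta)-l_n(\theta^*)\}<0\quad\text{a.s.}
\]
In particular, $\hat\theta_n\to\theta^*$ a.s.
\end{proposition}

\section{Asymptotic distribution of the MLE}

Define
\[
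\theta_n(u):=\theta^*+n^{-1/2}u,\qquad Z_n(u):=\exp\{l_n(\theta_n(u))-l_n(\theta^*)\},\qquad \Delta_n:=n^{-1/2}\nabla l_n(\theta^*).
\]

\subsection{Convergence of the Hessian}

The derivatives of $l_n$ are sums of conditional cumulants of the derivatives of the complete data log-likelihood. Lemma \ref{l_forget} makes these cumulants summable.

\begin{lemma}\label{l_deriv}
Suppose Assumptions \ref{a1} and \ref{a2} hold, and let $r\ge1$. For $\theta\in G$, with norms taken under $\PP_\theta$,
\[
\|\nabla l_n(\theta)\|_r\le Cn^{1/2},\qquad\|\nabla^2l_n(\theta)\|_r+\|\nabla^3l_n(\theta)\|_r\le Cn.
\]
\end{lemma}

\begin{proposition}\label{p_hess}
Suppose Assumptions \ref{a1} and \ref{a2} hold. There is a nonrandom matrix $I(\theta^*)$, not depending on $\lambda^\circ$ or $\lambda^*$, such that for every $R<\infty$,
\[
\sup_{|u|\le R}\left|n^{-1}\nabla^2l_n(\theta_n(u))+I(\theta^*)\right|\to_p0.
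\]
Hence $\log Z_n(u)=u'\Delta_n-u'I(\theta^*)u/2+o_p(1)$ uniformly in $|u|\le R$.
\end{proposition}

\subsection{Asymptotic distribution of the score function}

Lemma \ref{l_ident}(b) implies that the likelihood is negligible outside an $n^{-1/2}$ neighborhood of $\theta^*$.

\begin{lemma}\label{l_tail}
Suppose Assumptions \ref{a1}--\ref{a3} hold, and let $U_{n,R}:=\{u:|u|\ge R,\ \theta_n(u)\in\Theta\}$. For every $\eta>0$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\PP^*\Big(\sup_{u\in U_{n,R}}Z_n(u)+\int_{U_{n,R}}Z_n(u)\,du>\eta\Big)=0.
\]
\end{lemma}

This also excludes flat directions in the quadratic expansion.

\begin{proposition}\label{p_score}
Suppose Assumptions \ref{a1}--\ref{a3} hold. Then $\Delta_n\to_dN(0,I(\theta^*))$, and $I(\theta^*)$ is positive definite.
\end{proposition}

\subsection{Asymptotic normality and inference}

We state the main result for approximate maximizers, since these are what numerical methods deliver.

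\begin{proposition}\label{p_main}
Suppose Assumptions \ref{a1}--\ref{a3} hold. Let $\tilde\theta_n$ be the MLE, or any estimator in $\Theta$ with $l_n(\tilde\theta_n)\ge l_n(\hat\theta_n)-o_p(1)$. Then:

(a) $n^{1/2}(\tilde\theta_n-\theta^*)=I(\theta^*)^{-1}\Delta_n+o_p(1)\to_dN(0,I(\theta^*)^{-1})$.

(b) $-n^{-1}\nabla^2l_n(\tilde\theta_n)\to_pI(\theta^*)$ and $2\{l_n(\tilde\theta_n)-l_n(\theta^*)\}\to_d\chi^2_d$.

(c) Let a prior on $\Theta$ have a bounded density that is continuous and positive at $\theta^*$. The total variation distance between the posterior law of $n^{1/2}(\theta-\tilde\theta_n)$ and $N(0,I(\theta^*)^{-1})$ tends to zero in probability.
\end{proposition}

Propositions \ref{p_hess} and \ref{p_score} say that the family $\{\PP_\theta\}$ is locally asymptotically normal. The expansion in (a) then shows that the MLE is regular and efficient in this family in the sense of the convolution theorem (van der Vaart, 1998, Chapter 8). Part (c) gives a frequentist justification for Bayesian credible sets in this model.

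\section{A finite-lag approximation}

The sum (\ref{lik}) has $M^n$ terms. Put $c_1:=h_1$ and $c_t:=\omega_{S_t}+\alpha_{S_t}(Y_{t-1}-\mu_{S_{t-1}})^2$ for $t\ge2$. Then
\begin{equation}\label{arch}
h_t=\sum_{k=0}^{t-1}c_{t,k},\qquad c_{t,k}:=\beta_{S_t}\cdots\beta_{S_{t-k+1}}c_{t-k}.
\end{equation}
For $m\ge1$, let $h_t^{[m]}$ be the sum of the terms with $k<m$. Let $p_\theta^{[m]}$ be (\ref{lik}) with $h_t^{[m]}$ in place of $h_t$. This is the likelihood of a switching ARCH model with $m$ lagged regimes, of the type studied by KS. The usual forward recursion evaluates it in $O(nmM^{m+2})$ operations.

\begin{proposition}\label{p_trunc}
Suppose Assumptions \ref{a1}--\ref{a3} hold. There is $K<\infty$, depending only on $\Theta_+$, such that if $m_n\ge K\log n$, then any maximizer $\tilde\theta_n$ of $p_\theta^{[m_n]}(\bY_1^n)$ over $\Theta$ satisfies $l_n(\hat\theta_n)-l_n(\tilde\theta_n)\to0$ a.s. It is therefore strongly consistent, and Proposition \ref{p_main} applies to it.
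\end{proposition}

Full efficiency is thus attainable with a criterion whose cost per evaluation is polynomial in $n$. The value of $K$ given by the proof is large and is not meant as practical guidance.

\begin{appendices}

\section{Proofs}

Let $\FF_t:=\sigma(\bX_1^t,\bY_1^{t-1})$, and let $P_\theta$ be the transition kernel of $\{X_t\}$. The complete data log-density at date $t$ is
\[
\ell_t(\theta):=\log Q_{S_{t-1}S_t}+\log\varphi_{h_t}(Y_t-\mu_{S_t}),
\]
where the first term is omitted if $t=1$. It is differentiated with $h_1$, the regimes, and the observations held fixed.

We often use the coordinate $w=1/h$ and the compact space $\bar{\mathcal X}:=\{1,\ldots,M\}\times[0,1/h_-]$. The recursion $w_t=w_{t-1}/(\omega_{S_t}w_{t-1}+A_t)$ extends $P_\theta$ to a kernel on $\bar{\mathcal X}$ that is weakly continuous in $(\theta,x)$. Both $\{w=0\}$ and $\{w>0\}$ are absorbing. Let $\mathcal C^1$ be the space of functions on $\bar{\mathcal X}$ that are continuously differentiable in $w$, with its usual norm $\|\cdot\|$.

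For $\psi\in\Psi$, put $f_{\theta,\psi}(x):=\EE_{\theta,x}\psi(\bY_1^3)$, and set $f_{\theta,\psi}=0$ at $w=0$. Integrating out the last innovation in (\ref{tests}) produces a factor $e^{-c/w}$. Hence $f_{\theta,\psi}$ is smooth in $(\theta,w)$, including at $w=0$. Finally, let $\psi_t:=\psi(\bY_t^{t+2})$ and $\hat\psi_n:=(n-2)^{-1}\sum_{t=1}^{n-2}\psi_t$.

\begin{proof}[Proof of Lemma \ref{l_forget}]
Write $\bY=\bY_1^n$. Given $\bY$, draw two hidden paths $X$ and $X'$ independently from their conditional law. Each of $(\bY,X)$ and $(\bY,X')$ has law $\PP_{\theta,\lambda}$. Continue each of them separately beyond date $n$ according to the model.

\medskip\noindent\emph{Step 1: the spliced chain.}
Let $L\ge p$ be an integer, chosen in Step 3. Put $t_k:=kL+1$ and $N:=\lfloor(n-1)/L\rfloor$. Block $k\ge1$ is $\mathcal I_k:=\{t_{k-1}+1,\ldots,t_k\}$. Its first $p-1$ dates form its \emph{gap}, and the others form its \emph{core}.

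Let $\mathcal E$ be the $\sigma$-field generated by $\bY$, the unordered pair $\{X_1,X_1'\}$, and, for each $k\le N$, the unordered pair of the two regime strings on core $k$. A \emph{path} is an initial state together with regimes $s_2,\ldots,s_n$; its variances are computed from $\bY$. A path is \emph{compatible} if its initial state and each of its core strings belong to the corresponding unordered pair.

Condition on $\mathcal E$ and on both hidden paths up to $t_k$. The pair of regime strings after $t_k$ then has a law $\nu_k(\bx,\cdot)$ that depends on the two pasts only through $\bx=(X_{t_k},X'_{t_k})$. It is carried by the pairs that reproduce the unordered core pairs, and its weights are proportional to
\begin{equation}\label{weights}
\prod_{t=t_k+1}^nQ_{s_{t-1}s_t}\,Q_{s'_{t-1}s'_t}\,\varphi_{h_t}(Y_t-\mu_{s_t})\,\varphi_{h'_t}(Y_t-\mu_{s'_t}).
\end{equation}

For a path, put $B(u,t):=\prod_{u<v\le t}\beta_{s_v}$. Given a constant $R$, also chosen in Step 3, call $k\in\{0,\ldots,N\}$ \emph{regular} if every compatible path satisfies
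\begin{equation}\label{regular}
h_{t_k}\le R,\qquad\sum_{t=t_k}^n(1+Y_t^2)B(t_k,t)\le R,\qquad B(t_k,t_l)\le e^{-(l-k)/2}\quad(k<l\le N).
\end{equation}
Regularity is determined by $\mathcal E$.

\medskip\noindent\emph{Step 2: contraction at regular indices.}
Let $k$ be regular, and let $\bx,\tilde\bx$ be two values of the pair of states at $t_k$ that are possible given $\mathcal E$. For $h\ge h_-$ we have
\begin{equation}\label{lip}
|\partial_h\log\varphi_h(y-\mu)|\le C(1+y^2).
\end{equation}

Suppose first that $\bx$ and $\tilde\bx$ have the same regimes. Let $|\bx-\tilde\bx|$ be the sum of the two absolute differences of variances. Along a common continuation, a difference of variances at $t_k$ is multiplied by $B(t_k,t)$ at date $t$. By (\ref{regular}) and (\ref{lip}), the logarithms of the nonzero weights (\ref{weights}) differ by at most $C|\bx-\tilde\bx|$. Thus, for a constant $R_1$,
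\begin{equation}\label{near}
\|\nu_k(\bx,\cdot)-\nu_k(\tilde\bx,\cdot)\|_{TV}\le R_1|\bx-\tilde\bx|.
\end{equation}

Now allow different regimes, and let $k<N$. By (\ref{regular}) and $\beta\ge\beta_-$, both $Y_t^2$ and $h_t$ are bounded by a constant for $t_k\le t\le t_k+p$. The normal densities at these dates are therefore bounded above and away from zero. Fix the regimes from date $t_k+p$ onward. By (\ref{regular}) and (\ref{lip}), the product of the later densities changes by a bounded factor when $\bx$ or the regimes in the first gap change. Summing the transition probabilities over that gap gives entries of $Q^p$, which are bounded away from zero on $G$. It follows that the two laws of the regimes from $t_k+p$ onward, under $\nu_k(\bx,\cdot)$ and $\nu_k(\tilde\bx,\cdot)$, dominate each other up to a constant factor $\varpi\in(0,1)$. They can thus be coupled to agree with probability at least $\varpi$.

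Define $D(\bx,\tilde\bx):=1$ if the regimes differ, and $D(\bx,\tilde\bx):=\min\{1,4R_1|\bx-\tilde\bx|\}$ otherwise. Let $k+K_0\le l\le N$, where $K_0$ is a large constant. We couple the two continuations up to $t_l$, and write $D'$ for the distance at $t_l$.

If $D<1$, use (\ref{near}). The continuations differ with probability at most $D/4$. When they agree, $D'\le e^{-K_0/2}D\le D/4$.

If $D=1$, use the second coupling. With probability at least $\varpi$ the regimes agree from $t_k+p$ onward, and then $D'\le Ce^{-K_0/2}\le1/2$.

In both cases the expectation of $D'$ is at most $(1-\varpi/2)D$.

Let $\mathcal K:=\{k\ge0:a\le t_k<b\}$. Let $k_1<\cdots<k_J$ be every $K_0$th regular index in $\mathcal K$, starting from the first. Apply the coupling from each $k_j$ to $k_{j+1}$. At $k_J$, the total variation distance between the two continuations is at most $D$, by (\ref{near}). Hence, given $\mathcal E$, the conditional laws of $\bS_b^n$ under any two values of the pair of pasts up to date $a$ differ in total variation by at most
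\begin{equation}\label{delta}
\delta:=(1-\varpi/2)^{\max\{J-1,0\}}.
\end{equation}

\medskip\noindent\emph{Step 3: regular indices are frequent.}
Put $c_0:=1+(p-1)\log(\beta_+/\beta_-)$. For the path $X$, define $\zeta_0:=\log(1+h_1)$ and, for $k\ge1$,
\[
\zeta_k:=\Big(c_0+\sum_{t\in\mathcal I_k}\log A_t\Big)_++\Big(\sum_{t\in\mathcal I_k}\log(1+\ve_{t-1}^2)-L'\Big)_+,
\]
where $x_+:=\max\{x,0\}$. Define $\zeta_k'$ likewise from $X'$ and its own innovations, and put $\bar\zeta_k:=\zeta_k+\zeta_k'$.

Let $\eta=1/400$. By Lemma \ref{l_stab}(a) and $x_+\le e^{\kappa_0x}/\kappa_0$, we can choose $L$ and then $L'$ so that $\EE[\zeta_k|\FF_{t_{k-1}}]\le\eta/2$. Moreover, $\zeta_k$ is $\FF_{t_k}$-measurable and $\EE[e^{\zeta_k}|\FF_{t_{k-1}}]\le C$. A Taylor expansion gives $\EE[e^{\kappa\zeta_k}|\FF_{t_{k-1}}]\le e^{\kappa\eta}$ for some $\kappa\in(0,\kappa_0]$. Also, $\EE e^{\kappa\zeta_0}\le1+C_0$. Iterating, and applying the Cauchy--Schwarz inequality to separate the two paths, we obtain for every finite interval $\mathcal J$ of nonnegative integers
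\begin{equation}\label{chernoff}
\PP\Big(\sum_{l\in\mathcal J}\bar\zeta_l>x\Big)\le C\exp\{\kappa(\eta|\mathcal J|-x/2)\}.
\end{equation}

Call $\mathcal J$ \emph{heavy} if $\sum_{l\in\mathcal J}\bar\zeta_l>|\mathcal J|/8$. We claim that, for a suitable constant $R$, any $k\le N$ that lies in no heavy interval is regular.

Since $\beta_{S_t}\le A_t$, the choice of $c_0$ gives $B(t_{l-1},t_l)\le e^{\bar\zeta_l-1}$ for every compatible path and every $l\le N$. Hence
\begin{equation}\label{bprod}
B(t_{\min\{k,l\}},t_{\max\{k,l\}})\le e^{-3|l-k|/4}\qquad(0\le l\le N).
\end{equation}
Along the path $X$ itself, $h_{t_l}\le e^{\zeta_l-1}h_{t_{l-1}}+Ce^{\zeta_l}$. Because $k$ lies in no heavy interval, $\zeta_j+\cdots+\zeta_l\le(l-j+|l-k|+1)/8$. Therefore
\[
h_{t_l}\le C\sum_{j=0}^l\exp\{\zeta_j+\cdots+\zeta_l-(l-j)\}\le Ce^{|l-k|/8}.
\]
For $t_l\le t<t_{l+1}$, this yields
\begin{equation}\label{ybound}
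1+Y_t^2\le Ch_{t_l}e^{\zeta_{l+1}}\le Ce^{|l-k|/4}.
\end{equation}
A product of at most $L$ coefficients $\beta$ is bounded. So (\ref{bprod}) and (\ref{ybound}) give the second and third conditions in (\ref{regular}). They also give the first, by (\ref{arch}), because every compatible path has $c_t\le C(1+Y_{t-1}^2)$ for $t\ge2$ and $h_1\le e^{\bar\zeta_0}\le e^{(k+1)/8}$. This proves the claim.

Let $m:=|\mathcal K|\ge(b-a)/L-1$. At most $j+m$ intervals of length $j$ meet $\mathcal K$. By (\ref{chernoff}), the probability that a heavy interval of length at least $m$ meets $\mathcal K$ is at most $Ce^{-cm}$. Outside this event, all heavy intervals meeting $\mathcal K$ lie in a fixed interval $\mathcal K^+$ of length at most $3m$. A minimal subfamily with the same union covers no point more than twice. The union thus has at most $16\sum_{l\in\mathcal K^+}\bar\zeta_l$ points. By (\ref{chernoff}), this exceeds $m/2$ with probability at most $C\exp\{\kappa m(3\eta-1/64)\}$.

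Consequently $J\ge m/(2K_0)$ except with probability $Ce^{-cm}$, and $\EE\delta\le C\rho^{b-a}$.

\medskip\noindent\emph{Step 4: removing $\mathcal E$.}
Let $U$ and $U'$ be the two hidden paths up to date $a$. Let $f$ be measurable with values in $[0,1]$. By (\ref{delta}), $\EE[f(\bY,U,U',\bS_b^n)|\mathcal E]$ changes by at most $\delta$ if $\bS_b^n$ is replaced by an independent draw from its law given $\mathcal E$. The pair $(U,U')$ is exchangeable given $\mathcal E$. Hence
\[
\EE f(\bY,U,U',\bS_b^n)-\EE f(\bY,U',U,\bS_b^n)\le2\EE\delta.
\]
Put $\mathsf K_U(\cdot):=\PP(\bS_b^n=\cdot\,|\bY,U)$, and let $f$ be the indicator of $\{\mathsf K_U(\bS_b^n)>\mathsf K_{U'}(\bS_b^n)\}$. Given $(\bY,U,U')$, the law of $\bS_b^n$ is $\mathsf K_U$. By exchangeability, the left side equals
\[
\EE\big[\mathsf K_U\{\mathsf K_U>\mathsf K_{U'}\}-\mathsf K_{U'}\{\mathsf K_U>\mathsf K_{U'}\}\big]=\EE\|\mathsf K_U-\mathsf K_{U'}\|_{TV}.
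\]
Averaging over $U'$ and using Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_equiv}]
It suffices to prove absolute continuity for two point masses $x$ and $\tilde x$. Condition $\PP_{\theta^*,x}$ on a value of $\bS_1^{p+1}$ that has positive probability. By Assumption \ref{a2}(a), we can condition $\PP_{\theta^*,\tilde x}$ on a value with the same last regime. Compare the resulting laws of $(Y_t,S_{t+p+1})_{t\ge1}$.

Their likelihood ratio up to date $n$ is a product of ratios of normal densities. By (\ref{lip}), for $t>p+1$ the logarithm of the $t$th factor is bounded in absolute value by
\[
C|h_{p+1}-\tilde h_{p+1}|\,(1+Y_t^2)A_{p+2}\cdots A_t.
\]
Under the first law, Lemma \ref{l_stab}(a) and the Cauchy--Schwarz inequality give
$\EE[\{(1+Y_t^2)A_{p+2}\cdots A_t\}^{\kappa_0/2}]\le C\rho^t$.
The likelihood ratio therefore has a finite limit almost surely under the first law. This is the standard criterion for the first law to be absolutely continuous with respect to the second. Summing over the values of $\bS_1^{p+1}$ gives the result.
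\end{proof}

\begin{proof}[Proof of Lemma \ref{l_ident}]
We use the kernel $K_{a\xi}$ and the finite set $\mathcal W$ of Lemma \ref{l_unique}, with $z=\tau^2/2$. Under any stationary solution, $w_t=1/h_t$ has no atoms, because $\alpha_i>0$ and $\ve_{t-1}$ has a density.

For part (a), let $g$ be bounded and measurable, and define the atomless measures
\[
\Lambda^g_{a\xi}(dw):=\EE[g(Y_0);\ \mu_{S_1}=a,\ \xi_{S_2}=\xi,\ w_1\in dw].
\]
Then
\[
\EE[g(Y_0)e^{\ii\tau Y_2};\ Y_1\in dy]=(2\pi)^{-1/2}\sum_{a,\xi}(w\Lambda^g_{a\xi})[K_{a\xi}(\cdot;y,\tau)]\,dy.
\]
The left side is the same under $\theta$ and $\theta^*$. Lemma \ref{l_unique}, applied to the difference, shows that the measures $\Lambda^g_{a\xi}$ are the same as well.

Taking $g=1$ shows that $\xi_{S_2}$ has the same law under both parameters. Under $\theta^*$ this law has $M$ atoms. After relabeling $\theta$, we therefore have $\xi_i=\xi_i^*$ for all $i$. The measures $\Lambda^g_{a\xi}$ now determine the law of $(Y_0,\mu_{S_1},h_1,S_2)$, and hence that of $(Y_0,Y_1,S_2)$. Repeat the argument for the pair $(Y_0,Y_1)$, with the indicator of $\{S_2=j\}$ as the weight. It shows that $(S_1,S_2)$ has the same law under both parameters. Thus $Q=Q^*$.

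For part (b), suppose the claim fails for every finite vector and every ball. Since $\Psi$ is countable, there are $\theta_k\to\theta^*$, with $\delta_k:=|\theta_k-\theta^*|>0$, such that $\{\bar\psi(\theta_k)-\bar\psi(\theta^*)\}/\delta_k\to0$ for all $\psi\in\Psi$. Along a subsequence, $(\theta_k-\theta^*)/\delta_k$ converges to a unit vector $v=(\dot\xi_1,\ldots,\dot\xi_M,\dot Q)$. By Lemma \ref{l_stab}(c) and the separability of $\mathcal C^1$, we may also assume that $(\Pi_{\theta_k}-\Pi_{\theta^*})/\delta_k$ converges weak-$*$ to a bounded functional $\dot\Pi$ on $\mathcal C^1$.

Drop the asterisks, and let $\Pi_i$ and $\dot\Pi_i$ be the components of $\Pi_{\theta^*}$ and $\dot\Pi$ for regime $i$. Since $\bar\psi(\theta)=\Pi_\theta f_{\theta,\psi}$, we obtain
\begin{equation}\label{zero}
\dot\Pi f_{\theta,\psi}+\Pi\,\partial_vf_{\theta,\psi}=0\qquad(\psi\in\Psi).
\end{equation}
The kernels below are continuous in the observations and in $\tau$ as elements of $\mathcal C^1$. We may therefore remove the function $g$ in (\ref{tests}) and use (\ref{zero}) pointwise, for all $\tau>0$.

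With $K_{ij}:=K_{\mu_i\xi_j}(\cdot;y,\tau)$, the first family in (\ref{tests}) gives
\begin{align*}
0=\sum_{i,j}\Big\{&(Q_{ij}\dot\Pi_i+\dot Q_{ij}\Pi_i)[wK_{ij}]\\
&+Q_{ij}\Pi_i\Big[wK_{ij}\Big(\ii\tau\dot\mu_j-z(\dot\omega_j+\dot\beta_j/w)-z(y-\mu_i)^2\dot\alpha_j+(y-\mu_i)(w+2z\alpha_j)\dot\mu_i\Big)\Big]\Big\}.
\end{align*}
Put $\Lambda_{aj}:=\sum_{i:\mu_i=a}Q_{ij}\Pi_i$. By Lemma \ref{l_unique}, the measures $\dot\mu_jw\Lambda_{aj}$, $(\dot\omega_jw+\dot\beta_j)\Lambda_{aj}$, and $\dot\alpha_jw\Lambda_{aj}$ vanish on $(0,\infty)\setminus\mathcal W$. For each $j$, some $\Lambda_{aj}$ is nonzero, and it has no atoms. Hence $\dot\xi_j=0$ for all $j$.

It remains to show that $\dot Q=0$. Fix $y_1$ and define
\[
\Gamma_{kij}:=Q_{ki}Q_{ij}\dot\Pi_k+(\dot Q_{ki}Q_{ij}+Q_{ki}\dot Q_{ij})\Pi_k,\qquad
w_{ki}(w):=\frac{w}{\{\omega_i+\alpha_i(y_1-\mu_k)^2\}w+\beta_i}.
\]
For smooth $f$, set
\[
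T_{aj}[f]:=\sum_k\sum_{i:\mu_i=a}\Gamma_{kij}\big[w^{1/2}e^{-w(y_1-\mu_k)^2/2}\,w_{ki}\,f(w_{ki})\big].
\]
The argument of $\Gamma_{kij}$ is $w^{3/2}$ times a smooth function, so it is continuously differentiable. Thus $T_{aj}$ is a compactly supported distribution. For large $y_1$, its support lies in $[0,C/y_1^2]$ and hence misses $\mathcal W$.

Because $\dot\xi_j=0$ for all $j$, the second family in (\ref{tests}) gives $\sum_{a,j}T_{aj}[K_{a\xi_j}(\cdot;y_2,\tau)]=0$ for all $y_2$ and $\tau>0$. By Lemma \ref{l_unique}, $T_{aj}$ is supported in $\{0\}$ when $y_1$ is large. It therefore annihilates $f(w)=w^{-1}e^{\ii\tau a-z/w}$, whose derivatives all vanish at $0$. Summing over $a$ yields, for each $j$,
\[
\sum_{k,i}(w\Gamma_{kij})[K_{\mu_k\xi_i}(\cdot;y_1,\tau)]=0\qquad\text{for all large $y_1$ and all $\tau>0$.}
\]
A further application of Lemma \ref{l_unique} gives $\sum_k\Gamma_{kij}=0$ on $(0,\infty)\setminus\mathcal W$.

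Write $\sum_k\Gamma_{kij}=Q_{ij}\dot\Lambda_i+\dot Q_{ij}\Lambda_i$, where $\Lambda_i:=\sum_kQ_{ki}\Pi_k$ and $\dot\Lambda_i:=\sum_k(Q_{ki}\dot\Pi_k+\dot Q_{ki}\Pi_k)$. Summing over $j$ shows that $\dot\Lambda_i=0$ on that set. Since $\Lambda_i$ is nonzero and atomless, $\dot Q_{ij}=0$. Hence $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_cons}]
Fix $\theta_0\in\Theta\setminus\{\theta^*\}$. The invariant laws of $P_{\theta_0}$ on $\bar{\mathcal X}$ form a nonempty, convex, weakly compact set $\mathcal M$.

No $\Pi\in\mathcal M$ satisfies $\Pi f_{\theta_0,\psi}=\bar\psi(\theta^*)$ for all $\psi\in\Psi$. Indeed, the restriction of such a $\Pi$ to $\{w>0\}$ is invariant. Because $\Psi$ determines finite measures, this restriction would have mass one and would give the true stationary law of $\bY_1^3$. This contradicts Lemma \ref{l_ident}(a) and Assumption \ref{a3}(b).

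By compactness, finitely many elements of $\Psi$ suffice to exclude every $\Pi\in\mathcal M$. The separating hyperplane theorem then gives a linear combination $\psi$ of them and an $\eta>0$ such that $\Pi f_{\theta_0,\psi}\le\bar\psi(\theta^*)-4\eta$ for all $\Pi\in\mathcal M$. For some $L\ge2$,
\[
\sup_{x\in\bar{\mathcal X}}L^{-1}\sum_{t=0}^{L-1}P_{\theta_0}^tf_{\theta_0,\psi}(x)\le\bar\psi(\theta^*)-3\eta.
\]
Otherwise, a weak limit point of averages $L^{-1}\sum_{t<L}P_{\theta_0}^t(x_L,\cdot)$ would be an invariant law violating the preceding bound. By continuity, the same inequality holds with $2\eta$ for all $\theta$ in a compact convex neighborhood $V$ of $\theta_0$ in $\Theta_+$.

Split $\sum_t\psi_t$ into blocks of length $L$, and apply Azuma's inequality to the odd and even blocks separately. For $E_n:=\{\hat\psi_n\ge\bar\psi(\theta^*)-\eta\}$, this gives $\sup_{\theta\in V}\PP_\theta(E_n)\le Ce^{-cn}$. By Lemma \ref{l_sup},
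\[
\EE_{\theta^*}\Big[1_{E_n}\sup_{\theta\in V}e^{l_n(\theta)-l_n(\theta^*)}\Big]=\int_{E_n}\sup_{\theta\in V}p_\theta(y)\,dy\le Ce^{-cn},
\]
with a smaller $c$. By the ergodic theorem and Lemma \ref{l_equiv}, $E_n$ occurs for all large $n$ a.s. Markov's inequality and the Borel--Cantelli lemma now give $\sup_{\theta\in V}\{l_n(\theta)-l_n(\theta^*)\}\le-cn/2$ for all large $n$ a.s. Finitely many sets $V$ cover $\Theta\setminus U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_deriv}]
Write $\bY=\bY_1^n$. Let $F$ be a function of $(\bY,\bX_1^a)$ and $F'$ a function of $(\bY,\bS_b^n)$. Let $\delta(\bY)$ be the total variation distance between the conditional law of $(\bX_1^a,\bS_b^n)$ and the product of its marginals. The Cauchy--Schwarz inequality gives
\[
|\cov(F,F'|\bY)|\le2\delta(\bY)^{1/2}\,\EE[F^4|\bY]^{1/4}\,\EE[F'^4|\bY]^{1/4}.
\]
We have $\delta(\bY)\le1$, and $\EE\delta(\bY)\le C\rho^{b-a}$ by Lemma \ref{l_forget}. H\"older's inequality therefore gives
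\begin{equation}\label{davydov}
\|\cov(F,F'|\bY)\|_r\le C\rho^{b-a}\|F\|_{4r}\|F'\|_{4r}.
\end{equation}

Let $\phi_t$ stand for any partial derivative of $\ell_t$ of order one, two, or three, possibly a different one at each appearance. Put $\phi_t^c:=\phi_t-\EE[\phi_t|\bY]$. We claim that, for $s\le t\le u$,
\begin{equation}\label{cum}
\|\cov(\phi_s,\phi_t|\bY)\|_r\le C\rho^{t-s},\qquad\|\EE[\phi_s^c\phi_t^c\phi_u^c|\bY]\|_r\le C\rho^{u-s}.
\end{equation}
For bounded gaps this follows from the moment bounds in Lemma \ref{l_local}(b). For the first inequality in general, replace $\phi_t$ by its approximation from that lemma with $m=\lfloor(t-s)/2\rfloor$, and apply (\ref{davydov}). For the second, write the moment as $\cov(\phi_s^c,\phi_t^c\phi_u^c|\bY)$ or as $\cov(\phi_s^c\phi_t^c,\phi_u^c|\bY)$, splitting at the larger gap. Approximate the later factors with $m$ equal to the integer part of half that gap, keep their centering terms, and apply (\ref{davydov}).

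Let $L_n:=\sum_{t\le n}\ell_t$. Differentiating the finite sum (\ref{lik}) gives
\begin{equation}\label{louis}
\nabla l_n=\EE[\nabla L_n|\bY],\qquad\nabla^2l_n=\EE[\nabla^2L_n|\bY]+\mathrm{var}(\nabla L_n|\bY).
\end{equation}
A third partial derivative of $l_n$ is the sum of a term $\EE[\partial^3L_n|\bY]$, three terms $\cov(\partial^2L_n,\partial L_n|\bY)$, and a third conditional central moment of first derivatives of $L_n$. Summing (\ref{cum}) over dates bounds the second and third derivatives by $Cn$. The variables $\nabla\ell_t$ are martingale differences under $\PP_\theta$. The inequalities of Jensen and Burkholder therefore give the bound on $\nabla l_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_hess}]
By Lemma \ref{l_equiv}, we may work under $\PP_{\theta^*}$. Put $H_n(u):=n^{-1}\nabla^2l_n(\theta_n(u))$. We first show that $H_n(0)$ converges.

Fix $\eta>0$. In (\ref{louis}), discard the covariances beyond a large fixed lag, using (\ref{cum}). Replace the remaining derivatives by the bounded approximations of Lemma \ref{l_local}(b). Up to an $L^1$ error of $\eta+o(1)$, each entry of $H_n(0)$ becomes a finite linear combination of averages
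\begin{equation}\label{avg}
n^{-1}\sum_{t=k+2}^{n-k}\EE[f_t|\bY_1^n]\,\EE[f_t'|\bY_1^n].
\end{equation}
Here $k$ is fixed, and $f_t,f_t'$ are fixed bounded functions of $(\bY_{t-k}^{t+k},\bS_{t-k}^{t+k})$, possibly constant.

Let $e_t^\circ$, $\bar e_t$, and $e_t$ denote $\EE[f_t|\bY_1^n]$ computed with the initial laws $\lambda^\circ$, $\Pi_{\theta^*}$, and $\lambda:=(\lambda^\circ+\Pi_{\theta^*})/2$, respectively. Under the two-sided stationary law, martingale convergence gives $\|\bar e_t-\EE[f_t|\bY_{-\infty}^\infty]\|_2\to0$ as $\min\{t,n-t\}\to\infty$. By the ergodic theorem, the stationary version of (\ref{avg}) converges in probability to a constant.

Since $h_1$ has no atoms under $\Pi_{\theta^*}$, the event $\{h_1=h^\circ\}$ identifies the component of the mixture $\lambda$. Apply Lemma \ref{l_forget} with $a=1$ and $b=t-k$, and then condition on $\bY_1^n$ and the indicator of this event. This gives
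\[
\EE_{\theta^*,\lambda^\circ}|e_t^\circ-e_t|+\EE_{\theta^*,\Pi_{\theta^*}}|\bar e_t-e_t|\le C\rho^{t-k}.
\]
By Lemma \ref{l_equiv}, $n^{-1}\sum_t|e_t^\circ-\bar e_t|\to_p0$, and the same holds for $f_t'$. So (\ref{avg}) converges to the same constant under $\PP_{\theta^*}$. As $\eta$ is arbitrary, $H_n(0)$ converges in $L^1$ to a constant that does not depend on $\lambda^\circ$. Call it $-I(\theta^*)$.

Next let $r=d+1$ and $J_n:=\int_{|u|\le R}Z_n(u)|\nabla_uH_n(u)|^rdu$. By a change of measure and Lemma \ref{l_deriv},
\[
\EE_{\theta^*}J_n=\int_{|u|\le R}\EE_{\theta_n(u)}|n^{-3/2}\nabla^3l_n(\theta_n(u))|^r\,du\to0.
\]
Let $b_n:=R|\Delta_n|+R^2(|H_n(0)|+1)+1$, which is $O_p(1)$. Let $R_n\in(0,R]$ be the largest radius such that $\log Z_n\ge-b_n$ on $\{|u|\le R_n\}$. Morrey's inequality gives
\[
\sup_{|u|\le R_n}|H_n(u)-H_n(0)|\le CR_n^{1-d/r}(e^{b_n}J_n)^{1/r}\to_p0.
\]
When the left side is at most one, Taylor's theorem gives $|\log Z_n|\le b_n-1$ on that ball. By continuity, this forces $R_n=R$. The proposition follows.
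\end{proof}

\begin{proof}[Proof of Lemma \ref{l_tail}]
By Lemma \ref{l_equiv}, we may again work under $\PP_{\theta^*}$. Take $\psi$ from Lemma \ref{l_ident}(b). We first show that, for every $r\ge2$ and $\theta\in G$,
\begin{equation}\label{conc}
\EE_\theta|\hat\psi_n-\bar\psi(\theta)|^r\le Cn^{-r/2}.
\end{equation}
With $\FF_j:=\FF_1$ for $j<1$, write
\[
\psi_t-\bar\psi(\theta)=\sum_{k\ge0}\big(\EE_\theta[\psi_t|\FF_{t+3-k}]-\EE_\theta[\psi_t|\FF_{t+2-k}]\big)+\big(\EE_\theta[\psi_t|\FF_1]-\bar\psi(\theta)\big).
\]
Apply Lemma \ref{l_stab}(a) and (b) with $\kappa=\kappa_0/r$ and $f=f_{\theta,\psi}$. The $k$th summand has $L^r$ norm at most $C\rho^k$, and the last term is at most $C\rho^t$. For fixed $k$, the summands are martingale differences in $t$. Burkholder's inequality gives (\ref{conc}).

Let $R\ge2$, let $c$ be the constant in Lemma \ref{l_ident}(b), and put $E_n:=\{|\hat\psi_n-\bar\psi(\theta^*)|\le cR/(4n^{1/2})\}$. By (\ref{conc}), $\PP_{\theta^*}(E_n^c)\le C/R^2$. If $|u|\ge R/2$ and $\theta_n(u)\in G$, then $|\hat\psi_n-\bar\psi(\theta_n(u))|\ge c|u|/(2n^{1/2})$ on $E_n$. Hence $\PP_{\theta_n(u)}(E_n)\le C|u|^{-2(d+1)}$.

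Let $G'$ be the ball concentric with $G$ and of half its radius. By Proposition \ref{p_cons}, the points with $\theta_n(u)\notin G'$ contribute $o(1)$ a.s.\ to both the supremum and the integral. For the other points, apply the Sobolev inequality on unit balls to $Z_n^{1/r}$, with $r=d+1$. For large $n$, their contribution is at most
\[
C\int_{|u|\ge R/2,\ \theta_n(u)\in G}Z_n(u)\big(1+|\nabla_u\log Z_n(u)|^r\big)\,du.
\]
Multiply by $1_{E_n}$ and take expectations. By a change of measure, the Cauchy--Schwarz inequality, and Lemma \ref{l_deriv}, the result is at most $C\int_{|u|\ge R/2}|u|^{-d-1}du\le C/R$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_score}]
Fix $u$. The last paragraph of the proof of Proposition \ref{p_hess} uses only Lemma \ref{l_deriv}, which is uniform on $G$. It therefore applies with center $\theta_n(u)$ under $\PP_{\theta_n(u)}$, and it shows that $\log Z_n(u)$ is tight under these laws. Since $\EE_{\theta^*}[Z_n(u);Z_n(u)>x]=\PP_{\theta_n(u)}(Z_n(u)>x)$, the sequence $Z_n(u)$ is uniformly integrable under $\PP_{\theta^*}$.

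Let $g\ge0$ be a bounded function of finitely many observations with $\EE_{\theta^*}g=1$. By Scheff\'e's lemma, $\EE_{\theta^*}[gZ_n(u)]=\EE_{\theta_n(u)}g\to1$. The sequence $\Delta_n$ is tight. By Proposition \ref{p_hess} and uniform integrability, any weak limit $\Delta$ of it under $g\,d\PP_{\theta^*}$ satisfies
\[
\EE\exp\{u'\Delta-u'I(\theta^*)u/2\}=1\qquad\text{for all }u.
\]
Hence $\Delta\sim N(0,I(\theta^*))$. By Lemma \ref{l_equiv}, the law of the data under $\PP^*$ is a limit in total variation of laws of the form $g\,d\PP_{\theta^*}$. The convergence therefore holds under $\PP^*$.

If $v'I(\theta^*)v=0$ for a unit vector $v$, then $v'\Delta_n\to_p0$. Thus $Z_n(Rv)\to_p1$ for every $R$, which contradicts Lemma \ref{l_tail}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_main}]
Write $I=I(\theta^*)$ and $\tilde u_n:=n^{1/2}(\tilde\theta_n-\theta^*)$. Since $Z_n(\tilde u_n)\ge1-o_p(1)$, Lemma \ref{l_tail} gives $\tilde u_n=O_p(1)$. Comparing the expansion of Proposition \ref{p_hess} at $\tilde u_n$ and at $I^{-1}\Delta_n$ gives
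$(\tilde u_n-I^{-1}\Delta_n)'I(\tilde u_n-I^{-1}\Delta_n)\le o_p(1)$.
Parts (a) and (b) now follow from Propositions \ref{p_hess} and \ref{p_score}.

For part (c), let $\gamma$ be the prior density, and interpret $Z_n(u)\gamma(\theta_n(u))$ as zero when $\theta_n(u)\notin\Theta$. Use Proposition \ref{p_hess} on $\{|u|\le R\}$, and use Lemma \ref{l_tail} and the tightness of $\Delta_n$ on its complement. This gives
\[
\int\big|Z_n(u)\gamma(\theta_n(u))-\gamma(\theta^*)e^{u'\Delta_n-u'Iu/2}\big|\,du\to_p0.
\]
The integral of the second function is bounded away from zero. Normalizing and using part (a) gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_trunc}]
If $h'\le h$, then $\varphi_h\ge(h'/h)^{1/2}\varphi_{h'}$, so the two normal laws are within $1-h'/h$ in total variation. Replace the conditional laws of the observations one date at a time. By Lemma \ref{l_local}(a),
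\[
\int|p_\theta-p_\theta^{[m]}|\,dy\le2\sum_{t=1}^n\EE_\theta[1-h_t^{[m]}/h_t]\le2n\rho^m\qquad(\theta\in\Theta_+).
\]
Let $\eta_n:=\sup_{\theta\in\Theta}|p_\theta-p_\theta^{[m_n]}|(\bY_1^n)/p_{\theta^*}(\bY_1^n)$. By Lemma \ref{l_sup}, $\EE_{\theta^*}\eta_n\le Cn^{-2}$ when $K$ is large enough. Hence $\eta_n\to0$ a.s., also under $\PP^*$ by Lemma \ref{l_equiv}. Finally,
$p_{\tilde\theta_n}\ge p_{\hat\theta_n}-2\eta_np_{\theta^*}\ge(1-2\eta_n)p_{\hat\theta_n}$.
Strong consistency follows from Proposition \ref{p_cons}.
\end{proof}

\section{Auxiliary results}

The first lemma collects stability properties of the unconditional chain.

\begin{lemma}\label{l_stab}
Suppose Assumptions \ref{a1} and \ref{a2} hold. There are $\kappa_0\in(0,1]$ and a ball $G$ such that the following hold for each $\kappa\in(0,\kappa_0]$, all $\theta\in G$, all initial laws, and all $f\in\mathcal C^1$. The constants may depend on $\kappa$.

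(a) $\EE[(A_{t+1}\cdots A_{t+k})^\kappa|\FF_t]\le C\rho^k$ and $\EE[h_{t+k}^\kappa|\FF_t]\le C(1+\rho^kh_t^\kappa)$.

(b) There is a unique invariant law $\Pi_\theta$ on $\mathcal X$. The stationary process is ergodic, $\int h^\kappa d\Pi_\theta\le C$, and $|P_\theta^kf(s,h)-\Pi_\theta f|\le C\|f\|\rho^kh^\kappa$.

(c) $|\Pi_\theta f-\Pi_{\theta^*}f|\le C\|f\|\,|\theta-\theta^*|$.
\end{lemma}

\begin{proof}
By Assumption \ref{a2}, there is $k_0$ such that $\EE[\log(A_{t+1}\cdots A_{t+k_0})|S_t=i]<0$ at $\theta^*$ for every $i$. This expectation is the derivative at $\kappa=0$ of $\EE[(A_{t+1}\cdots A_{t+k_0})^\kappa|S_t=i]$. The latter is therefore below one for all $i$ at some $\kappa_0\in(0,1]$. By continuity, this holds uniformly on a ball $G$. Iteration and Jensen's inequality give the first bound in (a). The second follows by expanding $h_t=\omega_{S_t}+A_th_{t-1}$ and using the subadditivity of $x^\kappa$.

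For (b), drive the series $\sum_{k\ge0}\omega_{S_{t-k}}A_t\cdots A_{t-k+1}$ by the two-sided stationary version of $\{(S_t,\ve_t)\}$. By (a), it defines a stationary ergodic solution with the stated moment.

Now run this solution and one started at $(s,h)$ with the same innovations. Let their regime chains move independently until they meet, and together afterwards. They meet within $\lfloor k/2\rfloor$ steps except with probability $C\rho^k$. After they meet, the difference of the variances is multiplied by $A_t$ at each step. Since $|f(i,h)-f(i,h')|\le C\|f\||h-h'|^\kappa$, part (a) gives the bound in (b). Uniqueness follows from this bound.

For (c), let $g_k:=P_{\theta^*}^kf-\Pi_{\theta^*}f$. With the innovations held fixed,
\[
\frac{\partial\log h_{t+k}}{\partial\log h_t}=\frac{h_tA_{t+1}\cdots A_{t+k}}{h_{t+k}}\le C(h_tA_{t+1}\cdots A_{t+k})^\kappa,
\]
because the ratio is at most one. Together with (a) and (b), this gives $|g_k|+|h\partial_hg_k|\le C\|f\|\rho^kh^\kappa$.

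Replacing $\theta^*$ by $\theta$ changes both $Q_{ij}$ and $\log\{\omega_j+(\alpha_j\ve^2+\beta_j)h\}$ by at most $C|\theta-\theta^*|$. Hence $|(P_\theta-P_{\theta^*})g_k|\le C\|f\||\theta-\theta^*|\rho^kh^\kappa$. Part (c) follows from the telescoping identity
\[
\Pi_\theta f-\Pi_{\theta^*}f=\sum_{k\ge0}\Pi_\theta(g_k-g_{k+1})=\sum_{k\ge0}\Pi_\theta(P_\theta-P_{\theta^*})g_k.\qedhere
\]
\end{proof}

The next lemma shows that the complete data derivatives have all moments and depend little on distant regimes. The product bound in its proof is familiar from the single-regime case (Lee and Hansen, 1994).

\begin{lemma}\label{l_local}
Suppose Assumption \ref{a1} holds. Take moments under $\PP_{\theta,\lambda}$, with $\lambda$ arbitrary.

(a) For $\theta\in\Theta_+$, $\EE[1-h_t^{[m]}/h_t]\le\rho^m$, where $\rho$ depends only on $\Theta_+$.

(b) Let $\theta\in G$, $j\in\{1,2,3\}$, and $r\ge1$. Then $\|\nabla^j\ell_t\|_r\le C$. For each $m\ge1$, there is a bounded function $\chi_m$, not depending on $t$ or $\lambda$, such that $\|\nabla^j\ell_t-\chi_m(\bY_{t-m}^t,\bS_{t-m}^t)\|_r\le C\rho^m$ for $t>m$.
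\end{lemma}

\begin{proof}
For $0\le k<t$, (\ref{arch}) gives
\[
h_t^{-1}\sum_{k'\ge k}c_{t,k'}=\prod_{u=t-k+1}^t\frac{\beta_{S_u}h_{u-1}}{h_u}\le\prod_{u=t-k+1}^t(1+c\ve_{u-1}^2)^{-1}=:V_{t,k}.
\]
We have $V_{t,k}\le1$ and $\EE V_{t,k}=\rho^k$. This proves (a).

For (b), note that $|\nabla^jc_{t,k}|\le C(1+k)^jc_{t,k}$. Put $N_{t,m}:=\sum_{k=m}^{t-1}(1+k)^3V_{t,k}$. Then $\|N_{t,m}\|_r\le C\rho^m$ and $|\nabla^jh_t|/h_t\le CN_{t,0}$. The nonzero entries of $Q$ are bounded away from zero on $G$. So each entry of $\nabla^j\ell_t$ is a polynomial, with bounded coefficients, in $\ve_t$, $h_t^{-1/2}$, and the entries of $\nabla^ih_t/h_t$ for $i\le j$. This gives the moment bound.

Let $\ell_t^{[m]}$ be $\ell_t$ with $h_t^{[m]}$ in place of $h_t$. It is a function of $(\bY_{t-m}^t,\bS_{t-m}^t)$. On $\{V_{t,m}\le1/2\}$, we have $1\le h_t/h_t^{[m]}\le1+2V_{t,m}$, and hence
\[
|\nabla^j\ell_t-\nabla^j\ell_t^{[m]}|\le C(1+|\ve_t|+N_{t,0})^CN_{t,m}.
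\]
Define $\chi_m$ by clipping each entry of $\nabla^j\ell_t^{[m]}$ to $[-e^{\eta m},e^{\eta m}]$. Using the moment bound of order $2r$, the $L^r$ error is at most
$Ce^{-\eta m}+C\rho^m+Ce^{\eta m}\PP(V_{t,m}>1/2)^{1/r}$.
This decays exponentially if $\eta>0$ is small.
\end{proof}

The following uniqueness result underlies Lemma \ref{l_ident}. For $a\in\RR$, $\xi=(\mu,\omega,\alpha,\beta)\in\RR\times(0,\infty)^3$, $\tau>0$, and $z=\tau^2/2$, define
\[
k_\xi(w;\tau):=w^{-1/2}e^{\ii\tau\mu-z(\omega+\beta/w)},\qquad
K_{a\xi}(w;y,\tau):=e^{-(w/2+z\alpha)(y-a)^2}k_\xi(w;\tau)
\]
for $w>0$, and set both to zero for $w\le0$. They are smooth in $w\in\RR$. We write $T[f]$ for the action of a Schwartz distribution $T$ on a function of $w$.

\begin{lemma}\label{l_unique}
Let $a$ and $\xi$ range over finite sets. Let $\mathcal W$ be the finite set of $w>0$ at which two different $\xi$ have the same value of $(\mu,\alpha,\omega+\beta/w)$. Let $T^0_{a\xi},\ldots,T^5_{a\xi}$ be compactly supported complex distributions on $\RR$. Suppose that, for all $y$ above some threshold and all $\tau>0$,
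\begin{equation}\label{uniq}
\sum_{a,\xi}\Big(T^0_{a\xi}+\tau T^1_{a\xi}+zT^2_{a\xi}+z(y-a)^2T^3_{a\xi}+(y-a)(T^4_{a\xi}+zT^5_{a\xi})\Big)[K_{a\xi}(\cdot;y,\tau)]=0.
\end{equation}
Then $T^0_{a\xi},\ldots,T^3_{a\xi}$ vanish on $(0,\infty)\setminus\mathcal W$.
\end{lemma}

\begin{proof}
\emph{Step 1: separating the pairs $(a,\alpha)$.}
Write (\ref{uniq}) as
\[
\sum_{a,\alpha}e^{-z\alpha(y-a)^2}H_{a\alpha}(y,z)=0,
\]
where $H_{a\alpha}$ collects the terms with the given $a$ and $\alpha$, without this exponential factor. With $\tau=(2z)^{1/2}$, each $H_{a\alpha}$ is entire in $y$ and analytic in $\mathrm{Re}\,z>0$. The identity extends to this half-plane.

The distributions have finite order. Hence $|H_{a\alpha}(y,z)|\le Ce^{C|z|^{1/2}}$ for $\mathrm{Re}\,z\ge1$, locally uniformly in complex $y$. In the same region, $|e^{-z^{2/3}}|\le e^{-|z|^{2/3}/2}$. We may thus define, for real $x$,
\[
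\tilde H_{a\alpha}(y,x):=\int_{\mathrm{Re}\,z=1}e^{zx-z^{2/3}}H_{a\alpha}(y,z)\,dz.
\]
This function is entire in $y$. Moving the line of integration to the right shows that it vanishes for $x<0$. For all large real $y$ and all $x$,
\[
\sum_{a,\alpha}\tilde H_{a\alpha}\big(y,\,x-\alpha(y-a)^2\big)=0.
\]

Any two of the polynomials $\alpha(y-a)^2$ differ by a nonconstant polynomial. One of them, say $\alpha_0(y-a_0)^2$, is therefore smaller than all the others by an amount that tends to infinity as $y\to+\infty$. Fix $x_0$ and take $x=x_0+\alpha_0(y-a_0)^2$. All other terms vanish for large $y$, so $\tilde H_{a_0\alpha_0}(y,x_0)=0$ for large $y$. By analyticity, this holds for every $y$. Since $x_0$ is arbitrary, Fourier inversion gives $H_{a_0\alpha_0}\equiv0$. Removing this term and repeating the argument shows that every $H_{a\alpha}$ vanishes identically.

\medskip\noindent\emph{Step 2: inverting in $y$.}
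Fix $(a,\alpha)$ and $\tau>0$. The part of $H_{a\alpha}$ that is even in $y-a$ also vanishes, and it does not involve $T^4$ or $T^5$. Note that
$(y-a)^2e^{-w(y-a)^2/2}=-2\partial_we^{-w(y-a)^2/2}$.
The even part is therefore the Laplace transform, at $(y-a)^2/2$, of the compactly supported distribution
\[
\sum_\xi\Big\{k_\xi\,(T^0_{a\xi}+\tau T^1_{a\xi}+zT^2_{a\xi})+2z\,\partial_w(k_\xi T^3_{a\xi})\Big\},
\]
where the sum runs over the $\xi$ with the given $\alpha$. This distribution must be zero. On $(0,\infty)$, this reads
\begin{equation}\label{local}
\sum_\xi k_\xi(w;\tau)\Big\{T^0_{a\xi}+\tau T^1_{a\xi}+z\big(T^2_{a\xi}+2\partial_wT^3_{a\xi}-w^{-1}T^3_{a\xi}\big)+2z^2\beta w^{-2}T^3_{a\xi}\Big\}=0.
\end{equation}

\medskip\noindent\emph{Step 3: separating the remaining $\xi$.}
Fix $w_0\in(0,\infty)\setminus\mathcal W$. The pairs $(\mu,\omega+\beta/w_0)$ in (\ref{local}) are distinct. The functions $\tau\mapsto\tau^jk_\xi(w_0;\tau)$, $0\le j\le4$, are then linearly independent on $(0,\infty)$, by the argument used for finite normal mixtures (Teicher, 1963). Indeed, in a nontrivial relation, divide by the slowest Gaussian factor that occurs. What remains of the corresponding terms is a nonzero sum of polynomials times distinct exponentials $e^{\ii\tau\mu}$, and it would have to tend to zero as $\tau\to\infty$. This is impossible.

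We can thus choose finitely many values of $\tau$ for which (\ref{local}) is a square linear system in the coefficients of $\tau^jk_\xi$, with a matrix that is invertible at $w_0$. Its inverse is smooth near $w_0$, so all these coefficients vanish near $w_0$. The coefficient of $\tau^4$ gives $T^3_{a\xi}=0$ there, because $\beta>0$. The other coefficients then give $T^2_{a\xi}=T^1_{a\xi}=T^0_{a\xi}=0$.
\end{proof}

The last lemma turns bounds at fixed $\theta$ into uniform bounds at a polynomial cost. Let $q:=M(M+3)$ be the dimension of $\Theta_+$.

\begin{lemma}\label{l_sup}
Let $V\subset\Theta_+$ be compact, convex, and of dimension $q$. Let $f_\theta(y)$, $y\in\RR^n$, be either $1_E(y)p_\theta(y)$ for a Borel set $E$, or $p_\theta(y)-p_\theta^{[m]}(y)$. Then, with $C$ not depending on $n$, $E$, or $m$,
\[
\int\sup_{\theta\in V}|f_\theta(y)|\,dy\le Cn^{2q+2}\Big(\sup_{\theta\in V}\int|f_\theta(y)|\,dy\Big)^{1/(q+1)}.
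\]
\end{lemma}

\begin{proof}
In this proof, derivatives are taken in all $q$ coordinates. We first show that $\int|\nabla^jp_\theta|\,dy\le Cn^{2j}$ for $j\le q+1$.

Each term of (\ref{lik}) is a path probability times a conditional density of $y$. A derivative of the path probability replaces one factor $Q$ by a bounded matrix. Its derivatives of order $i$ therefore sum in absolute value, over paths, to at most $Cn^i$. By (\ref{arch}), $|\nabla^ih_t|\le Cn^ih_t$. The derivatives of order $i\ge1$ of the logarithm of the conditional density are thus at most $Cn^i\sum_t(1+\ve_t^2)$. Under that density, the $\ve_t$ are i.i.d.\ $N(0,1)$. The bound follows from Leibniz's rule, and the same argument applies to $p_\theta^{[m]}$.

On the convex body $V$, the Sobolev inequality gives $\sup_V|f|\le C(\|f\|_{L^1(V)}+\|\nabla^{q+1}f\|_{L^1(V)})$. For $\theta_0\in V$ and $\delta\in(0,1]$, apply it to $\theta\mapsto f_{\theta_0+\delta(\theta-\theta_0)}(y)$. This yields
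\[
|f_{\theta_0}(y)|\le C\delta^{-q}\int_V|f_\theta(y)|\,d\theta+C\delta\int_V|\nabla^{q+1}f_\theta(y)|\,d\theta.
\]
Take the supremum over $\theta_0$ and integrate over $y$. With $s:=\sup_{\theta\in V}\int|f_\theta|\,dy\le2$, the result is at most $C(\delta^{-q}s+\delta n^{2q+2})$. Choose $\delta=(s/2)^{1/(q+1)}$, or let $\delta\to0$ if $s=0$.
\end{proof}

\end{appendices}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\small
\item Augustyniak, M. (2014), ``Maximum Likelihood Estimation of the Markov-Switching GARCH Model,'' \emph{Computational Statistics \& Data Analysis}, 76, 61--75.
\item Augustyniak, M., Boudreault, M., and Morales, M. (2018), ``Maximum Likelihood Estimation of the Markov-Switching GARCH Model Based on a General Collapsing Procedure,'' \emph{Methodology and Computing in Applied Probability}, 20, 165--188.
\item Bauwens, L., Preminger, A., and Rombouts, J. V. K. (2010), ``Theory and Inference for a Markov Switching GARCH Model,'' \emph{Econometrics Journal}, 13, 218--244.
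\item Bickel, P. J., Ritov, Y., and Ryd\'en, T. (1998), ``Asymptotic Normality of the Maximum-Likelihood Estimator for General Hidden Markov Models,'' \emph{Annals of Statistics}, 26, 1614--1635.
\item Bressaud, X., Fern\'andez, R., and Galves, A. (1999), ``Decay of Correlations for Non-H\"olderian Dynamics: A Coupling Approach,'' \emph{Electronic Journal of Probability}, 4, no.\ 3.
\item Cai, J. (1994), ``A Markov Model of Switching-Regime ARCH,'' \emph{Journal of Business \& Economic Statistics}, 12, 309--316.
\item Douc, R., Moulines, E., Olsson, J., and van Handel, R. (2011), ``Consistency of the Maximum Likelihood Estimator for General Hidden Markov Models,'' \emph{Annals of Statistics}, 39, 474--513.
\item Douc, R., Moulines, E., and Ryd\'en, T. (2004), ``Asymptotic Properties of the Maximum Likelihood Estimator in Autoregressive Models with Markov Regime,'' \emph{Annals of Statistics}, 32, 2254--2304.
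\item Francq, C., Roussignol, M., and Zako\"ian, J.-M. (2001), ``Conditional Heteroskedasticity Driven by Hidden Markov Chains,'' \emph{Journal of Time Series Analysis}, 22, 197--220.
\item Francq, C., and Zako\"ian, J.-M. (2004), ``Maximum Likelihood Estimation of Pure GARCH and ARMA-GARCH Processes,'' \emph{Bernoulli}, 10, 605--637.
\item Francq, C., and Zako\"ian, J.-M. (2008), ``Deriving the Autocovariances of Powers of Markov-Switching GARCH Models, with Applications to Statistical Inference,'' \emph{Computational Statistics \& Data Analysis}, 52, 3027--3046.
\item Fuh, C.-D., and Pang, T. (2024), ``Asymptotic Behavior of the Maximum Likelihood Estimator for General Markov Switching Models,'' \emph{Statistica Sinica}, 34, 1367--1389.
\item Gray, S. F. (1996), ``Modeling the Conditional Distribution of Interest Rates as a Regime-Switching Process,'' \emph{Journal of Financial Economics}, 42, 27--62.
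\item Haas, M., Mittnik, S., and Paolella, M. S. (2004), ``A New Approach to Markov-Switching GARCH Models,'' \emph{Journal of Financial Econometrics}, 2, 493--530.
\item Hairer, M., Mattingly, J. C., and Scheutzow, M. (2011), ``Asymptotic Coupling and a General Form of Harris' Theorem with Applications to Stochastic Delay Equations,'' \emph{Probability Theory and Related Fields}, 149, 223--259.
\item Hamilton, J. D., and Susmel, R. (1994), ``Autoregressive Conditional Heteroskedasticity and Changes in Regime,'' \emph{Journal of Econometrics}, 64, 307--333.
\item Ibragimov, I. A., and Has'minskii, R. Z. (1981), \emph{Statistical Estimation: Asymptotic Theory}, Springer.
\item Kasahara, H., and Shimotsu, K. (2019), ``Asymptotic Properties of the Maximum Likelihood Estimator in Regime Switching Econometric Models,'' \emph{Journal of Econometrics}, 208, 442--467; arXiv:1705.10445.
\item Krabbe, F. B. (2025), ``Asymptotic Properties of the Maximum Likelihood Estimator for Markov-Switching Observation-Driven Models,'' arXiv:2412.19555.
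\item Le Cam, L., and Yang, G. L. (2000), \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed., Springer.
\item Lee, S.-W., and Hansen, B. E. (1994), ``Asymptotic Theory for the GARCH(1,1) Quasi-Maximum Likelihood Estimator,'' \emph{Econometric Theory}, 10, 29--52.
\item Louis, T. A. (1982), ``Finding the Observed Information Matrix When Using the EM Algorithm,'' \emph{Journal of the Royal Statistical Society, Series B}, 44, 226--233.
\item Pouzo, D., Psaradakis, Z., and Sola, M. (2022), ``Maximum Likelihood Estimation in Markov Regime-Switching Models with Covariate-Dependent Transition Probabilities,'' \emph{Econometrica}, 90, 1681--1710.
\item Teicher, H. (1963), ``Identifiability of Finite Mixtures,'' \emph{Annals of Mathematical Statistics}, 34, 1265--1269.
\item Tong, X. T., and van Handel, R. (2012), ``Ergodicity and Stability of the Conditional Distributions of Nondegenerate Markov Chains,'' \emph{Annals of Applied Probability}, 22, 1495--1540.
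\item van den Berg, J. (1993), ``A Uniqueness Condition for Gibbs Measures, with Application to the 2-Dimensional Ising Antiferromagnet,'' \emph{Communications in Mathematical Physics}, 152, 161--166.
\item van der Vaart, A. W. (1998), \emph{Asymptotic Statistics}, Cambridge University Press.
\item Xie, Y. (2009), ``Consistency of Maximum Likelihood Estimators for the Regime-Switching GARCH Model,'' \emph{Statistics}, 43, 153--165.
\end{list}

\end{document}
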